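\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in
\advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\bc}{\mathbf C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{An elementary proof of the block decomposition for
finite--dimensional representations of affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

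\section*{Introduction}

This paper concerns the category $\cC$ of finite--dimensional modules
for the loop algebra $L(\g)$ of a complex simple Lie algebra $\g$. Its
irreducible objects are tensor products of evaluation modules
\cite{C}, \cite{CPnew}, and there are non--split extensions between
them. Guided by the quantum case \cite{EM}, Chari and Moura \cite{CM}
showed that the blocks of $\cC$ are indexed by spectral characters,
that is, by finitely supported functions from $\bc^\times$ to the
quotient $P/Q$ of the weight lattice by the root lattice. We give a
short proof of their theorem which assumes only textbook facts about
finite--dimensional semisimple Lie algebras.

One has to separate modules with different spectral characters, and to
link modules with the same one. In \cite{CM} the separation is a
vanishing theorem for $\Ext^1$, which rests on the structure theory of
Weyl modules and on their tensor product factorization \cite{CPweyl}.
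The linking requires chains of dominant weights. These are obtained
from Kostant's theorem on the symmetric algebra of $\g$ \cite{K1}, or
else type by type with the help of \cite{PRV}. Later proofs apply to
wider classes of algebras, and start by computing $\Ext^1$ between
irreducible modules. Kodera \cite{Kod} does this with Weyl modules and
takes the chains from \cite{CM}. Neher and Savage \cite{NS}, following
Fialowski and Malikov \cite{FM}, use the Hochschild--Serre spectral
sequence instead, and devote an appendix to the passage from extensions
to $P/Q$. Auger and Lau \cite{AL} extend their results to twisted
current algebras.

Two observations make these tools unnecessary. First, any object of
$\cC$ carries commuting actions of $\g$, one for each of finitely many
points of $\bc^\times$. Sorting the weights of these actions modulo $Q$
splits the module according to spectral characters, and no extension
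group has to be examined. Second, the chains can be written down for
all types at once: start from any dominant weight and add the positive
roots one by one, from the highest to the lowest. The last step can be
any simple root, and this is all that linking requires. We do not
recover the dimensions of the extension groups found in \cite{Kod},
\cite{NS}, since the theorem does not need them.

Several ingredients are borrowed. The modules of length two in Section
3 are those of \cite[Proposition 3.4]{CM}, written for several points.
The highest weight vectors in the exterior algebra of $\g$ that produce
our chains go back to Kostant \cite{K2}. The modules
$\bigwedge^k\g\otimes V(\lambda)$ also occur in the work of Cheng and
Coulembier \cite{CC}, who relate the blocks of an extended Takiff
superalgebra to $P/Q$. Passing to a finite--dimensional quotient of
$L(\g)$ and applying the Chinese remainder theorem is a standard step
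in classifying irreducible modules, see for instance \cite{NSS}, and
sorting weights modulo $Q$ is familiar from category $\mathcal O$.
Whatever we use from these sources is proved below.

Section 1 fixes notation and constructs the chains. In Section 2 we
state the theorem and reduce it to two propositions. Section 3 supplies
the non--split extensions, and the two propositions are proved in
Sections 4 and 5. The statement of the theorem presupposes the
classification of the irreducible modules. For completeness, the
appendix recalls its short proof.

\section{Preliminaries}

Fix a finite--dimensional complex simple Lie algebra $\g$, a Cartan
subalgebra $\h$ and a set $R^+$ of positive roots, with simple roots
$\alpha_i$ and simple coroots $h_i$, $i\in I$. Choose a non--zero root
vector $x_\beta$ for each $\beta\in R^+$, let $\n^+$ be the span of
these vectors, and put $2\rho=\sum_{\beta\in R^+}\beta$. We write $Q$
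for the root lattice, $P$ for the weight lattice and $P^+$ for the set
of dominant integral weights. For $\lambda\in P^+$, the irreducible
$\g$--module of highest weight $\lambda$ is denoted by $V(\lambda)$,
and $v_\lambda$ is a highest weight vector in it.

We use the following facts from \cite{H}, which hold for any complex
semisimple Lie algebra. A finite--dimensional module is completely
reducible and is the direct sum of its weight spaces, all weights being
integral. If a non--zero vector of weight $\lambda$ in such a module is
killed by $\n^+$, then $\lambda\in P^+$ and the vector generates a copy
of $V(\lambda)$.

\begin{prop}\label{chain}
List the positive roots as $\beta_1,\dots,\beta_N$ in any order of
non--increasing height. Let $\lambda\in P^+$ and set
$\lambda_k=\lambda+\beta_1+\dots+\beta_k$ for $0\le k\le N$. Then all
the $\lambda_k$ are dominant, and
\[
\Hom_\g\bigl(\g\otimes V(\lambda_{k-1}),V(\lambda_k)\bigr)\ne0,
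\qquad 1\le k\le N.
\]
\end{prop}

\begin{proof}
In the $\g$--module $M=(\bigwedge\g)\otimes V(\lambda)$ consider the
non--zero vectors
\[
w_0=1\otimes v_\lambda,\qquad
w_k=(x_{\beta_k}\wedge\dots\wedge x_{\beta_1})\otimes v_\lambda .
\]
If $\alpha\in R^+$ and $\alpha+\beta_j$ is a root, then this root is
higher than $\beta_j$. Thus $[x_\alpha,x_{\beta_j}]$ is either zero or
a multiple of some $x_{\beta_l}$ with $l<j$. A wedge with a repeated
factor vanishes, so $\n^+w_k=0$. Since $w_k$ has weight $\lambda_k$,
this weight is dominant and $w_k$ generates a submodule
$M_k\cong V(\lambda_k)$.

Exterior multiplication $\g\otimes M\to M$ is a map of $\g$--modules
which sends $x_{\beta_k}\otimes w_{k-1}$ to $w_k$. Restricting it to
$\g\otimes M_{k-1}$ and composing with a $\g$--equivariant projection
of $M$ onto $M_k$ gives the required non--zero map.
\end{proof}

\section{Spectral characters and the main theorem}

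Put $A=\bc[t,t^{-1}]$. The loop algebra $L(\g)=\g\otimes A$ consists of
the Laurent polynomial maps $X:\bc^\times\to\g$, with the pointwise
bracket. As in \cite{CM}, $\cC$ is the category of all
finite--dimensional $L(\g)$--modules. For a $\g$--module $M$ and
$a\in\bc^\times$, let $\ev_aM$ be the space $M$ with $X\in L(\g)$
acting as $X(a)$. For a finite set $S\subset\bc^\times$, put
\[
q_S=\prod_{a\in S}(t-a).
\]

Let $\cP$ be the additive monoid of finitely supported functions
$\pi:\bc^\times\to P^+$. For $\nu\in P$, the function with value $\nu$
at $a$ and zero elsewhere is written $\nu\delta_a$. Given $\pi\in\cP$
and a finite set $S$ containing its support, define
\[
V(\pi)=\bigotimes_{a\in S}\ev_aV(\pi(a)),\qquad
v_\pi=\bigotimes_{a\in S}v_{\pi(a)}.
\]
Enlarging $S$ only adds trivial factors. The module $V(\pi)$ is killed
by $\g\otimes q_SA$, and
\begin{equation}\label{hw}
(h\otimes f)v_\pi=\Bigl(\sum_{a\in S}f(a)\,\pi(a)(h)\Bigr)v_\pi,
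\qquad h\in\h,\ f\in A.
\end{equation}
In \cite{CM} the same module is labelled by the polynomials
$\prod_a(1-au)^{\pi(a)(h_i)}$, $i\in I$. The following result is due to
Chari and Pressley \cite{C}, \cite{CPnew}; a proof is included in the
appendix.

\begin{prop}\label{irr}
The modules $V(\pi)$, $\pi\in\cP$, are irreducible, and each
irreducible object of $\cC$ is isomorphic to exactly one of them.
\end{prop}

Let $\Xi$ be the group of finitely supported functions
$\bc^\times\to P/Q$. A finitely supported function
$\mu:\bc^\times\to P$ has a reduction $\overline\mu\in\Xi$ modulo $Q$.

\begin{defn}
For $\chi\in\Xi$, let $\cC_\chi$ be the full subcategory of modules all
of whose composition factors $V(\pi)$ satisfy $\overline\pi=\chi$. Such
modules are said to have spectral character $\chi$.
\end{defn}

We say that $\cC$ is the direct sum of a family of full abelian
subcategories if every object is a finite direct sum of objects from
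the family, and there are no non--zero maps between objects of
different members of the family.

\begin{defn}
Indecomposable modules $U,V\in\cC$ are linked, written $U\sim V$, if
they lie in the same summand of every decomposition
$\cC=\cC_1\oplus\cC_2$. A block consists of the direct sums of modules
from one class of this equivalence relation.
\end{defn}

In particular, two indecomposable modules are linked whenever there is
a non--zero map between them. We can now state \cite[Theorem 1]{CM}.

\begin{thm}\label{main}
The category $\cC$ decomposes as
\[
\cC=\bigoplus_{\chi\in\Xi}\cC_\chi,
\]
and $\chi\mapsto\cC_\chi$ is a bijection from $\Xi$ onto the set of
blocks of $\cC$.
\end{thm}

As in \cite{CM}, we divide the work into two parts.

\begin{prop}\label{link}
If $\pi,\pi'\in\cP$ and $\overline{\pi}=\overline{\pi'}$, then
$V(\pi)\sim V(\pi')$.
\end{prop}

\begin{prop}\label{split}
Every $V\in\cC$ is a direct sum of submodules $V^\chi\in\cC_\chi$,
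$\chi\in\Xi$.
\end{prop}

These imply the theorem. Indeed, modules with different spectral
characters have no composition factor in common, so all maps between
them vanish. Proposition \ref{split} therefore gives the direct sum
decomposition, and so each block lies in a single $\cC_\chi$. An
indecomposable module is linked to any of its irreducible submodules,
so by Proposition \ref{link} all indecomposable objects of $\cC_\chi$
are linked. Finally $\cC_\chi\ne0$, because any weight becomes dominant
after adding a large multiple of $2\rho\in Q$.

\section{Modules of length two}

The construction in this section is that of \cite[Proposition 3.4]{CM}.
We carry it out for arbitrary irreducible modules, so that we never
need to ask how linking behaves under tensor products.

\begin{prop}\label{ext}
Suppose that $\pi,\pi'\in\cP$ agree outside a point $a\in\bc^\times$
and that
\[
\Hom_\g\bigl(\g\otimes V(\pi(a)),V(\pi'(a))\bigr)\ne0.
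\]
Then there is an exact sequence $0\to V(\pi')\to E\to V(\pi)\to0$ with
$E$ indecomposable. In particular, $V(\pi)\sim V(\pi')$.
\end{prop}

\begin{proof}
Let $S$ be a finite set containing $a$ and the supports of $\pi$ and
$\pi'$. Tensoring a non--zero map as in the hypothesis with the
identity maps at the other points of $S$, we get a non--zero map of
$L(\g)$--modules
\[
p:(\ev_a\g)\otimes V(\pi)\to V(\pi').
\]
For $X\in L(\g)$, let $\partial X\in\ev_a\g$ be the derivative of $X$
at $a$. The Leibniz rule reads
$\partial[X,Y]=X\cdot\partial Y-Y\cdot\partial X$. On the vector space
$E=V(\pi)\oplus V(\pi')$, set
\[
X(v,w)=\bigl(Xv,\ Xw+p(\partial X\otimes v)\bigr).
\]
Since $p$ is a map of modules,
\[
X\bigl(Y(v,w)\bigr)=\Bigl(XYv,\ XYw+p\bigl((X\cdot\partial Y)\otimes v\bigr)
+p\bigl(\partial Y\otimes Xv+\partial X\otimes Yv\bigr)\Bigr).
\]
The last term is symmetric in $X$ and $Y$ and drops out of the
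commutator. By the Leibniz rule, what remains of the commutator is
$[X,Y](v,w)$. Hence $E$ is an $L(\g)$--module, with submodule $V(\pi')$
and quotient $V(\pi)$.

Both $V(\pi)$ and $V(\pi')$ are killed by $\g\otimes q_S$. The module
$E$ is not, because
\[
(x\otimes q_S)(v,w)=\bigl(0,\ q_S'(a)\,p(x\otimes v)\bigr)
\]
and $q_S'(a)\ne0$. So $E$ is not the direct sum of its two composition
factors, and it is therefore indecomposable.
\end{proof}

\section{Proof of Proposition \ref{link}}

Fix $a\in\bc^\times$ and $i\in I$. Since $\alpha_i$ has the least
possible height, we can order the positive roots as in Proposition
\ref{chain} with $\beta_N=\alpha_i$. For any $\pi\in\cP$, Proposition
\ref{chain} with $\lambda=\pi(a)$ and Proposition \ref{ext} show that
the modules
\[
V\bigl(\pi+(\beta_1+\dots+\beta_k)\delta_a\bigr),\qquad 0\le k\le N,
\]
are all linked. Taking $k=N-1$ and $k=N$, we see that
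\begin{equation}\label{shift}
V(\pi)\sim V(\pi+\sigma)\quad\text{for all }\pi\in\cP,
\end{equation}
when $\sigma$ is either of the elements $(2\rho-\alpha_i)\delta_a$ and
$2\rho\,\delta_a$ of $\cP$. By iteration, \eqref{shift} holds for every
$\sigma$ in the submonoid $\Sigma\subset\cP$ generated by these
elements, as $a$ and $i$ vary.

The differences of elements of $\Sigma$ form a group. This group
contains every
\[
\alpha_i\delta_a=2\rho\,\delta_a-(2\rho-\alpha_i)\delta_a,
\]
and hence every finitely supported function $\bc^\times\to Q$. So if
$\overline{\pi}=\overline{\pi'}$, there are $\sigma,\sigma'\in\Sigma$
with $\pi+\sigma=\pi'+\sigma'$, and
\[
V(\pi)\sim V(\pi+\sigma)=V(\pi'+\sigma')\sim V(\pi').
\]
This proves the proposition.\hfill\qedsymbol

\section{Proof of Proposition \ref{split}}

We first pass to a finite--dimensional quotient of $L(\g)$.

\begin{lem}\label{trunc}
Let $V\in\cC$. For every sufficiently large finite set
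$S\subset\bc^\times$, there is an $m\ge1$ such that $\g\otimes q_S^mA$
kills $V$.
\end{lem}

\begin{proof}
The action defines a linear map from $A$ to the finite--dimensional
space $\Hom_\bc(\g,\End_\bc V)$, so $\g\otimes f$ kills $V$ for some
$f\ne0$. Since $[\g,\g]=\g$, we have
$\g\otimes fA=[\g\otimes f,L(\g)]$, and so this ideal kills $V$ as
well. If $S$ contains the zeros of $f$ in $\bc^\times$, then $f$
divides a power of $q_S$ in $A$.
\end{proof}

Given $V\in\cC$, choose $S$ and $m$ as in the lemma, with $S$
non--empty and containing the support of $\pi$ for every composition
factor $V(\pi)$ of $V$. Then $V$ is a module for $\g\otimes B$, where
$B=A/q_S^mA$. By the Chinese remainder theorem,
$B=\bigoplus_{a\in S}e_aB$ for orthogonal idempotents $e_a$ satisfying
$e_a(b)=\delta_{ab}$, $a,b\in S$. The subalgebra
\[
\mathfrak s=\bigoplus_{a\in S}\g\otimes e_a\subset\g\otimes B
\]
is a direct sum of copies of $\g$, and so is semisimple. Hence $V$ is
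the direct sum of its $\mathfrak s$--weight spaces
\[
V_\mu=\{v\in V:(h\otimes e_a)v=\mu(a)(h)\,v
\ \text{ for all }h\in\h,\ a\in S\},
\]
where $\mu$ runs over the functions $\bc^\times\to P$ supported in $S$.
Thus
\[
V=\bigoplus_{\chi\in\Xi}V^\chi,\qquad\text{where}\quad
V^\chi=\bigoplus_{\overline\mu=\chi}V_\mu .
\]

The algebra $\g\otimes B$ is spanned by the elements $x\otimes f$,
where $x\in\g$ has some weight $\alpha\in Q$ (a root or zero) and
$f\in e_bB$ for some $b\in S$. For such an element,
\[
[h\otimes e_a,\,x\otimes f]=\delta_{ab}\,\alpha(h)\,x\otimes f,
\qquad\text{so}\qquad
(x\otimes f)V_\mu\subset V_{\mu+\alpha\delta_b}.
\]
Therefore each $V^\chi$ is an $L(\g)$--submodule.

Let $V(\pi)$ be a composition factor of $V^\chi$. By the choice of $S$,
the function $\pi$ is supported in $S$, and by \eqref{hw} the vector
$v_\pi$ has $\mathfrak s$--weight $\pi$. A weight of a subquotient of
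$V^\chi$ is a weight of $V^\chi$, so $\overline\pi=\chi$. Hence
$V^\chi\in\cC_\chi$. This proves the proposition, and with it Theorem
\ref{main}.\hfill\qedsymbol

\begin{rem}
Let $G$ be the simply connected group with Lie algebra $\g$. Its center
has character group $P/Q$, and the $V^\chi$ are the eigenspaces of the
center of the group $G^S$, whose Lie algebra is $\mathfrak s$. In this
sense a spectral character is a central character. We also note that
all our arguments apply to the current algebra $\g\otimes\bc[t]$, on
replacing $A$ by $\bc[t]$ and $\bc^\times$ by $\bc$.
\end{rem}

\section{Appendix}

We recall a standard proof of Proposition \ref{irr}; compare
\cite{NSS}. Of the results above it uses only Lemma \ref{trunc}, which
depends on none of the others.

For a finite set $S\subset\bc^\times$, evaluation at the points of $S$
maps $L(\g)$ onto $\g^S=\bigoplus_{a\in S}\g$, with kernel
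$\g\otimes q_SA$. The finite--dimensional irreducible $\g^S$--modules
are the outer tensor products of irreducible $\g$--modules, and are
distinguished by their highest weights. So the $V(\pi)$ with $\pi$
supported in $S$ form a complete list, without repetition, of the
irreducible objects of $\cC$ killed by $\g\otimes q_SA$. Since $S$ is
arbitrary, all the $V(\pi)$ are irreducible and no two are isomorphic.

It remains to see that an irreducible $V\in\cC$ is killed by some
$\g\otimes q_SA$. The image $\mathfrak a$ of $L(\g)$ in
$\mathfrak{gl}(V)$ satisfies $\mathfrak a=[\mathfrak a,\mathfrak a]$,
and so lies in $\mathfrak{sl}(V)$. It is a consequence of Lie's theorem
that a subalgebra of $\mathfrak{sl}(V)$ acting irreducibly on $V$ has
no non--zero solvable ideal \cite[Proposition 19.1]{H}. For $S$ as in
Lemma \ref{trunc}, the image of $\g\otimes q_SA$ is a nilpotent ideal
of $\mathfrak a$, and is therefore zero.\hfill\qedsymbol

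\begin{thebibliography}{99}

\bibitem{AL} J.~Auger and M.~Lau, \emph{Extensions of modules for
twisted current algebras}, arXiv:1704.03984.

\bibitem{C} V.~Chari, \emph{Integrable representations of affine Lie
algebras}, Invent. Math. \textbf{85} (1986), 317--335.

\bibitem{CM} V.~Chari and A.~Moura, \emph{Spectral characters of
finite-dimensional representations of affine algebras}, J. Algebra
\textbf{279} (2004), 820--839; arXiv:math/0312199.

\bibitem{CPnew} V.~Chari and A.~Pressley, \emph{New unitary
representations of loop groups}, Math. Ann. \textbf{275} (1986),
87--104.

\bibitem{CPweyl} V.~Chari and A.~Pressley, \emph{Weyl modules for
classical and quantum affine algebras}, Represent. Theory \textbf{5}
(2001), 191--223.

\bibitem{CC} S.-J.~Cheng and K.~Coulembier, \emph{Representation theory
of a semisimple extension of the Takiff superalgebra},
arXiv:2005.11441.

\bibitem{EM} P.~Etingof and A.~Moura, \emph{Elliptic central characters
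and blocks of finite dimensional representations of quantum affine
algebras}, Represent. Theory \textbf{7} (2003), 346--373.

\bibitem{FM} A.~Fialowski and F.~Malikov, \emph{Extensions of modules
over loop algebras}, Amer. J. Math. \textbf{116} (1994), 1265--1281.

\bibitem{H} J.~E.~Humphreys, \emph{Introduction to Lie Algebras and
Representation Theory}, Graduate Texts in Mathematics 9,
Springer--Verlag, 1972.

\bibitem{Kod} R.~Kodera, \emph{Extensions between finite-dimensional
simple modules over a generalized current Lie algebra}, Transform.
Groups \textbf{15} (2010), 371--388; arXiv:0908.3738.

\bibitem{K1} B.~Kostant, \emph{Lie group representations on polynomial
rings}, Amer. J. Math. \textbf{85} (1963), 327--404.

\bibitem{K2} B.~Kostant, \emph{Eigenvalues of a Laplacian and
commutative Lie subalgebras}, Topology \textbf{3} (1965), suppl.~2,
147--159.

\bibitem{NS} E.~Neher and A.~Savage, \emph{Extensions and block
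decompositions for finite-dimensional representations of equivariant
map algebras}, Transform. Groups \textbf{20} (2015), 183--228;
arXiv:1103.4367.

\bibitem{NSS} E.~Neher, A.~Savage and P.~Senesi, \emph{Irreducible
finite-dimensional representations of equivariant map algebras}, Trans.
Amer. Math. Soc. \textbf{364} (2012), 2619--2646.

\bibitem{PRV} K.~R.~Parthasarathy, R.~Ranga Rao and V.~S.~Varadarajan,
\emph{Representations of complex semi-simple Lie groups and Lie
algebras}, Ann. of Math. \textbf{85} (1967), 383--429.

\end{thebibliography}

\end{document}
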